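# Aharonov-Bohm shift of the spectral lines of a molecule in a toroidal coil

Claude

*Autonomous unpublished manuscript*

**Abstract**

The levels of an atom or molecule in the field-free region of a toroidal coil are obtained from the many-electron Coulomb Hamiltonian. The line broadening previously predicted for this arrangement is absent, but a tunnelling effect remains. A thin, distant coil carrying $\alpha$ flux quanta shifts each level below the ionization threshold by $(\hbar^2/m)|\sin\pi\alpha|\oint\rho\,dl$, up to a controlled error, where $\rho$ is the unperturbed electron density along the coil. The coefficient is also found for finite thickness. A sharp lower bound on the density shows that the orientation-averaged shift dominates the error for all but finitely many levels.

---

The Aharonov-Bohm (AB) effect [1] has been observed with electron beams that pass on both sides of a magnetic flux [2] and with conducting rings that surround it [3]. Laganá [4] asked whether it also appears in the spectrum of a molecule that merely sits in the vector potential. He predicted a large broadening of the infrared lines of HCl at the centre of a toroidal coil. We shall see that this prediction comes from a two-level truncation. The question survives, however, because the electrons of a real molecule can tunnel around the coil. In this paper we derive the resulting shift. For a thin coil $\Gamma$ and a nondegenerate level, its leading term is

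$$\Delta E\simeq\frac{\hbar^2}{m}\,|\sin\pi\alpha|\oint_\Gamma\rho\,dl, \tag{1}$$

where $m$ is the electron mass. The precise statement is Eq. (22).

The closest earlier result is due to Helffer [5], who used an identity of Lavine and O'Carroll [6] to find the semiclassical flux dependence of the lowest level of one particle. Other one-particle results concern wells centred on flux lines [7], two solenoids in a uniform field [8], and moving flux points in planar domains [9]. Independent particles around a flux line were considered in [10]. To our knowledge, no shift formula has been derived for interacting electrons in a molecule. Ours covers excited and degenerate levels, as spectroscopy requires.

To know that (1) exceeds its error, one needs a sharp lower bound on $\rho$. The sharp upper bound is in [11], but matching lower bounds were known only for special ground states, those of two-electron and bosonic atoms [11,13]. For fermions, Goto [13], improving on [12], recently proved that the spherically averaged density has a definite exponential rate, and left the power prefactor open. We obtain the matching bound, prefactor included, for all but finitely many levels of every neutral or positively charged molecule.

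The model of [4] is an oscillator whose axis makes an angle $\vartheta$ with a constant vector potential. It satisfies

$$\mathcal H_A=\frac{(p-eA\cos\vartheta)^2+(\mu\omega_0x)^2}{2\mu}=e^{ieAx\cos\vartheta/\hbar}\,\mathcal H_0\,e^{-ieAx\cos\vartheta/\hbar}. \tag{2}$$

Every spacing is therefore exactly $\hbar\omega_0$, whether or not the constant $A^2$ term is kept. The broadening appears only when the coupling between $|1\rangle$ and $|2\rangle$ is discarded, a kind of truncation known to violate gauge invariance [14]. The same gauge argument excludes any effect if all charges are confined to a simply connected field-free region.

We therefore leave the electrons unconfined. In Rydberg units ($\hbar=2m=1$, $e^2=2$), let $H$ be the Coulomb Hamiltonian of $N$ electrons, with spin and Fermi statistics, and of nuclei with total charge $Z\ge N$. The nuclei are either clamped or are quantum particles kept in a fixed ball about the origin by Dirichlet walls. The second choice includes vibration and rotation. Let $H^+$ describe the ion with $N-1$ electrons, and put $\Sigma=\inf\operatorname{spec}H^+$. We use the following standard facts:

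- The spectrum of $H$ below $\Sigma$ is discrete and accumulates at $\Sigma$.
- $\Sigma$ is a discrete eigenvalue of $H^+$, whose eigenfunctions decay exponentially in the Sobolev space $H^1$.
- Removing more electrons does not lower the energy below $\Sigma$.

These are the HVZ, Zhislin and Combes-Thomas theorems [15], whose proofs are unaffected by nuclear coordinates in a bounded set. Fix a level $E<\Sigma$ of multiplicity $k$, and define

$$\kappa=\sqrt{\Sigma-E},\qquad \zeta=Z-N+1,\qquad w(r)=r^{\zeta/\kappa-1}e^{-\kappa r}. \tag{3}$$

The coil is a tube of radius $a\ge0$ around a circle $\Gamma$ of radius $b$. Wave functions vanish on its surface, and for $a=0$ we take the Friedrichs extension. Let $R$ be the distance from the origin to $\Gamma$. We let $R\to\infty$ with $a$ and $\alpha$ fixed and $R/b$ bounded. The molecule need not lie on the axis, and constants $C$ do not depend on the position or orientation of the coil.

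In each half-plane bounded by the axis, take polar coordinates $(s,\theta)$ about the point $\gamma\in\Gamma$. Choose them invariant under rotations about the axis, with the origin at $(R,0)$, and write $\eta=s\cos\theta$. Up to a gauge transformation, the Hamiltonian $H_\alpha$ with the coil is obtained by replacing each electron gradient with $D=\nabla-i\alpha\nabla\theta$. We may assume $0\le\alpha<1$. Rotating two points into the same half-plane does not increase their distance, so

$$|x|\ge R-\eta. \tag{4}$$

Thus $\theta\in(-\pi,\pi)$ is single-valued on $|x|<R$, where the vector potential is a pure gauge. This also removes it from the nuclei.

We first determine the tail of a normalized eigenfunction $\Psi$ of $H$ with energy $E$. Regard $\psi(x)=\sqrt N\,\Psi(x,\cdot)$ as a vector in the Hilbert space of all the other variables, so that $\rho(x)=\|\psi(x)\|^2$. With $T=H^+-\Sigma$,

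$$(-\Delta+\kappa^2+T+U)\psi=0,\qquad U(x)=\sum_{j\ge2}\frac{2}{|x-x_j|}-\sum_n\frac{2Z_n}{|x-X_n|}. \tag{5}$$

Let $P$ project onto $\ker T$, put $Q=1-P$, and choose $g>0$ with $T\ge gQ$. Write $M=(1+T)^{1/2}$, $r=|x|$ and $\tilde U=U+2\zeta/r$. For large $r$,

$$\|UM^{-1}\|\le C,\qquad U\ge-C/r,\qquad \|\tilde UP\|\le C/r^2. \tag{6}$$

The first bound is Hardy's inequality, and the second drops the repulsion. The third follows from Hardy's inequality, the decay of the ionic ground states, and

$$\Big|\frac1{|x-y|}-\frac1r\Big|\le \frac1{r^2}\Big(|y|+\frac{|y|^2}{|x-y|}\Big).$$

Since $T+Q\tilde UQ\ge0$ for large $r$, we have $T+\tilde U\ge-C/r^2$. As in [11,16], Kato's inequality $\Delta\|v\|\ge\operatorname{Re}\langle v,\Delta v\rangle/\|v\|$ now gives

$$\Big(-\Delta+\kappa^2-\frac{2\zeta}r-\frac C{r^2}\Big)\|\psi\|\le0,\qquad \Big(-\Delta+\kappa^2+\frac g2\Big)\|Q\psi\|\le\frac{C}{r^2}\|\psi\|. \tag{7}$$

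The operator $-\Delta+\kappa^2-2\zeta/r$ maps $w$ to $O(w/r^2)$ and $w/r$ to $-(2\kappa+O(1/r))\,w/r^2$. Hence $w(1-B/r)$, with $B$ large, is a supersolution for the first inequality at large $r$. A large multiple of $w/r^2$ is then one for the second. Subsolutions are locally bounded, so the comparison principle yields

$$\|\psi\|\le Cw,\qquad\|Q\psi\|\le Cw/r^2. \tag{8}$$

The first of these is the bound of [11].

To control derivatives, suppose that $(-\Delta+M^2)v=h$ on a ball of radius 2, where $\|v\|\le h_0$ and $\|h\|\le C\|Mv\|+h_0$ for a constant $h_0$. Put $G=\|\nabla v\|+\|Mv\|$. Testing the equation against $v$ times a squared cutoff bounds $G$ in $L^2$ of the unit ball by $Ch_0$. The resolvent kernel is $e^{-M|y|}/4\pi|y|$. Its gradient and its product with $M$ both have norm at most $C|y|^{-2}$. Cutting off $v$ therefore gives, on each smaller ball,

$$G\le C|y|^{-2}*\big[(G+h_0)\mathbf 1_{\rm ball}\big].$$

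Two applications of Young's inequality, $L^2\to L^5\to L^\infty$, give $G\le Ch_0$ at the centre. Applying this to $\psi$ and $Q\psi$, and using (6) and (8), we find

$$\|\nabla\psi\|\le Cw,\qquad \|MQ\psi\|\le Cw/r^2,\qquad\|U\psi\|\le Cw/r. \tag{9}$$

Now fix $x$ and set $v(y)=\chi(y/r)\,e^{\kappa\hat x\cdot y}\psi(x+y)$, where the smooth cutoff $\chi$ equals 1 near 0 and vanishes outside the ball of radius $1/2$. Let $\mathcal L=-\Delta+2\kappa\hat x\cdot\nabla+T$. Because $|x+y|\ge r+\hat x\cdot y$, Eqs. (5), (8) and (9) give $\|v\|_\infty\le Cw(r)$ and $\|\mathcal Lv\|_\infty\le Cw(r)/r$.

The semigroup $e^{-t\mathcal L}$ is a translated heat semigroup times the contraction $e^{-tT}$. Hence $\nabla e^{-t\mathcal L}$ has norm at most $Ct^{-1/2}$ on $L^\infty$. Differentiating $v=e^{-r\mathcal L}v+\int_0^re^{-t\mathcal L}\mathcal Lv\,dt$ at $y=0$ gives

$$\|\nabla\psi+\kappa\hat x\psi\|\le Cr^{-1/2}w. \tag{10}$$

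The tail is thus locally an evanescent plane wave.

We next calculate how such a wave passes one cross-section of the coil. For this planar problem, measure lengths in units of $1/\kappa$ and put $t=\kappa a$. The AB scattering solution [1,17] at imaginary wave number is

$$u=\sum_{m\in\mathbb Z}\big[I_{|m-\alpha|}(s)-\beta_mK_{m-\alpha}(s)\big]e^{im\theta},\qquad\beta_m=\frac{I_{|m-\alpha|}(t)}{K_{m-\alpha}(t)}, \tag{11}$$

with $\beta_m=0$ if $t=0$. It solves $D^2u=u$ for $s>t$. The profile $F=e^{-\eta}u$ therefore satisfies $D^2F+2\nabla\eta\cdot DF=0$.

Let $D_\pm=e^{\pm i\theta}[\partial_s\pm is^{-1}(\partial_\theta-i\alpha)]$ and $\omega_\pm=e^\eta D_\pm F=(D_\pm-1)u$. By the Bessel recurrences, $D_\pm$ reproduces the series of $I$'s except for one term, whose order has the opposite sign. The identity $I_{-\nu}-I_\nu=\frac2\pi\sin(\pi\nu)K_\nu$ then gives

$$\begin{aligned}\omega_+&=\tfrac2\pi\sin(\pi\alpha)K_{1-\alpha}e^{i\theta}+\sum_m\beta_m\big(K_{m-\alpha}+K_{m+1-\alpha}e^{i\theta}\big)e^{im\theta},\\ \omega_-&=\tfrac2\pi\sin(\pi\alpha)K_{\alpha}+\sum_m\beta_m\big(K_{m-\alpha}+K_{m-1-\alpha}e^{-i\theta}\big)e^{im\theta}.\end{aligned} \tag{12}$$

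The function $\sqrt s\,e^sK_\nu(s)$ tends to $\sqrt{\pi/2}$, and it decreases if $|\nu|\ge1/2$. For $t>0$ the sums converge absolutely at $s=t$, so their large-$s$ asymptotics can be taken term by term. In all cases $\omega_\pm\in L^2$. For $s\ge t+1$ and $|\theta|<\pi$,

$$|DF|\le Cs^{-1/2}e^{-\eta-s},\qquad|F-e^{i\alpha\theta}|\le Ce^{-\eta-s}. \tag{13}$$

The first bound follows from (12). For the second, use Schläfli's formula

$$I_\nu(s)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{s\cos\varphi-i\nu\varphi}d\varphi-\frac{\sin\pi\nu}\pi\int_0^\infty e^{-s\cosh z-\nu z}dz.$$

In (11), the first integrals form the Fourier series of $e^{\eta+i\alpha\theta}$. At $\theta=0$ the second integrals form two alternating series, each bounded by $K_0(s)$. This proves the bound at $\theta=0$. It extends to all angles by integrating the first bound along an arc, since $\cos\theta'-\cos\theta\ge2\sin^2\frac{\theta-\theta'}2$ for $0\le\theta'\le\theta\le\pi$. In particular, $F$ is bounded.

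The energy of the profile is $c(\alpha,t)=\int_{s>t}e^{2\eta}|DF|^2$, which is independent of the unit of length. Its integrand is the divergence of $e^{2\eta}\bar FDF$. The inner boundary contributes nothing: $u=0$ there if $t>0$, and $s\,u\,\omega_\pm\to0$ as $s\to0$ if $t=0$. A large circle contributes $\frac12\int\bar u\,(e^{-i\theta}\omega_++e^{i\theta}\omega_-)\,s\,d\theta$. Laplace's method at $\theta=0$, with (12) and (13), evaluates the limit:

$$c(\alpha,t)=2|\sin\pi\alpha|+2\pi\sum_{m\in\mathbb Z}\frac{I_{|m-\alpha|}(t)}{K_{|m-\alpha|}(t)}. \tag{14}$$

Moreover,

$$c(\alpha,t)>c(0,t)\qquad\text{for }\alpha\notin\mathbb Z. \tag{15}$$

This is clear for $t=0$. For $t>0$, let $F_0$ be the real profile at zero flux. By (13), integration by parts gives $\int e^{2\eta}\nabla F_0\cdot\nabla(|F|-F_0)=0$. The diamagnetic inequality $|DF|\ge|\nabla|F||$ then gives

$$c(\alpha,t)\ge c(0,t)+\int e^{2\eta}\big|\nabla(|F|-F_0)\big|^2.$$

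If $c(\alpha,t)=c(0,t)$, then $|F|=F_0$, which is positive by the strong maximum principle. Equality in the diamagnetic inequality then forces $\nabla\arg F=\alpha\nabla\theta$, so $\alpha$ is an integer.

We now return to Rydberg units and attach the profile to every electron. Put $\ell=(4/\kappa)\ln R$ and $\varepsilon=(\ell/R)^{1/2}$. Let $\chi_1(s)$ fall smoothly from 1 to 0 on $[\ell,\ell+1]$, and let $\chi_2(r)$ do so on the shell $R+\ell/2\le r\le R+\ell/2+1$. Define

$$f=\chi_2\big[\chi_1F+(1-\chi_1)e^{i\alpha\theta}\big],\qquad\tilde\Psi=\Psi\prod_{j=1}^Nf(x_j), \tag{16}$$

with $f=0$ inside the tube. The bracket is discontinuous only where $\theta=\pi$ and $s>\ell$, and there $\chi_2=0$ by (4).

Consider points with $s\le\ell+1$ and $|\gamma|\le R+2\ell$, which include the support of $\chi_1\chi_2$. Put $\mathbf n=\nabla\eta$. The point $\gamma+R\mathbf n$ is the origin rotated into the half-plane of $\gamma$. If $b_0\le b+R$ is the distance from the origin to the axis, the law of cosines gives

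$$|\gamma+R\mathbf n|^2=\frac{b_0}b\,(|\gamma|^2-R^2)\le CR\ell .$$

Thus $\hat x=-\mathbf n+O(\varepsilon)$ and $|x|\ge|\gamma|-\eta-C$. Writing $w_\gamma=w(|\gamma|)$ and using (10), we obtain

$$w(r)\le Cw_\gamma e^{\kappa\eta},\qquad\|\nabla\psi-\kappa\mathbf n\psi\|\le C\varepsilon w_\gamma e^{\kappa\eta},\qquad\|e^{-\kappa\eta}\psi(x)-\psi(\gamma)\|\le C\varepsilon s\,w_\gamma. \tag{17}$$

The last bound is the second one integrated along a segment.

Errors will be measured against $W=\oint_\Gamma w_\gamma^2\,dl$, which is at least $w(R)^2/C$. Set $\mathcal R=\psi D^2f+2Df\cdot\nabla\psi$ and $\Omega=e^{\kappa\eta}|DF|+e^{-\kappa s}$. By (9), (13) and (17),

$$w|Df|+\|\mathcal R\|\le Cw_\gamma\Omega\,\mathbf 1_{s\le\ell+1}+Cw\,\mathbf 1_{\rm shell}. \tag{18}$$

Call the set $s<\ell/4$, $|\gamma|<R+\ell/4$ the core. Outside it, the square of the right side integrates to $O(W/R)$. Indeed, $\Omega=O(e^{-\kappa s})$ at large $s$, $e^{-\kappa\ell/2}=R^{-2}$, and the part of $\Gamma$ within distance $r$ of the origin has length at most $2\pi r$.

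In the core $f=F$. If $r_\perp\ge R/C$ denotes the distance to the axis, the planar equation gives

$$\mathcal R=2DF\cdot(\nabla\psi-\kappa\mathbf n\psi)+r_\perp^{-1}(\nabla r_\perp\cdot DF)\,\psi ,$$

whose norm is at most $C\varepsilon w_\gamma\Omega$. Now $(H_\alpha-E)\tilde\Psi$ is a sum of $N$ copies of $\mathcal R$, each multiplied by a bounded function. Also, $\tilde\Psi$ lies in the form domain; for $a=0$ this follows from a logarithmic cutoff at $\Gamma$, near which $f\psi$ is bounded. So $\tilde\Psi$ lies in the operator domain, and

$$\|(H_\alpha-E)\tilde\Psi\|^2\le C\varepsilon^2W. \tag{19}$$

For the energy of $\tilde\Psi$, test $H\Psi=E\Psi$ against $\Psi\prod_j|f(x_j)|^2$, in the manner of [6]. With $J=\prod_{j\ge2}|f(x_j)|^2$, this gives

$$\langle\tilde\Psi,(H_\alpha-E)\tilde\Psi\rangle=\int\Big[|Df|^2\langle\psi,J\psi\rangle+2\operatorname{Im}(\bar fDf)\cdot\operatorname{Im}\langle\psi,J\nabla\psi\rangle\Big]dx. \tag{20}$$

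Since $\langle\psi,J\psi\rangle$ is real, (10) bounds the integral of the second term by $CR^{-1/2}\int w^2|Df|$. By (17) and (18), this is at most $CR^{-1/2}\ell^2W$.

In the first term, $J=1$ unless another electron lies beyond $R/2$. Equation (8) and the decay of the ionic ground states thus give $\|(1-J)\psi\|\le Cw/R^2$ on the support of $Df$. In the core, (17) gives $\rho(x)=e^{2\kappa\eta}[\rho(\gamma)+O(\varepsilon s w_\gamma^2)]$, and the volume element is $(1+O(s/R))\,s\,ds\,d\theta\,dl$. Extending the resulting product integral beyond the core costs $O(W/R)$, as after (18). Therefore

$$\langle\tilde\Psi,(H_\alpha-E)\tilde\Psi\rangle=c(\alpha,\kappa a)\oint_\Gamma\rho\,dl+O(\delta_RW),\qquad\delta_R=R^{-1/2}(\ln R)^2. \tag{21}$$

All these estimates are uniform over normalized $\Psi$ in the eigenspace.

It remains to pass from trial functions to eigenvalues, by a standard reduction (cf. [18]). Let $\lambda_n<\Sigma$ be the $n$th eigenvalue of $H$. We claim that the $n$th min-max value of $H_\alpha$ tends to $\lambda_n$. The upper bound follows by cutting off eigenfunctions at radius $R/2$ and changing gauge.

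For the lower bound, apply the IMS localization formula to each electron, with the regions $r<R/2$ and $r>R/4$. Gauge away the potential for the inner electrons. In a term with outer electrons, drop their kinetic energy and repulsions; what remains is at least $\Sigma-C/R$. The term without outer electrons is governed by $H$, and is at least $\lambda_n$ once $n-1$ linear conditions are imposed. The localization error is $O(R^{-2})$, which proves the claim.

For large $R$, the spectrum of $H_\alpha$ in a fixed interval around $E$ thus consists of exactly $k$ eigenvalues $E_1(\alpha)\le\dots\le E_k(\alpha)$. Let $\Pi$ be their spectral projection. By (19) and the spectral theorem, replacing $\tilde\Psi$ with $\Pi\tilde\Psi$ changes both its squared norm and the left side of (21) by $O(\varepsilon^2W)$. The map $\Psi\mapsto\Pi\tilde\Psi$ is therefore an isomorphism onto the range of $\Pi$, isometric up to an exponentially small error. The min-max principle gives our main result.

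*For every level $E<\Sigma$, let $\mu_1\le\dots\le\mu_k$ be the eigenvalues of the Hermitian form $\Psi\mapsto\oint_\Gamma\rho\,dl$ on its eigenspace. Then, with $c$ given by (14),*

$$E_j(\alpha)=E+c(\alpha,\kappa a)\,\mu_j+O(\delta_RW),\qquad j=1,\dots,k. \tag{22}$$

For $a=0$ and $k=1$ this is Eq. (1). For $a>0$, the part $c(0,\kappa a)\mu_j$ is due to the wall. Switching on the flux adds $[c(\alpha,\kappa a)-c(0,\kappa a)]\mu_j$.

We must still decide when the leading term dominates. Let $\bar\rho(r)$ be the spherical mean of $\rho$. Regard $r\psi(r\,\cdot)$ as a vector-valued function on the unit sphere, with norm $S(r)=r\sqrt{4\pi\bar\rho}$. Let $p_l(r)$ be the component of $rP\psi$ with angular momentum $l$ in $x$, and let $q(r)$ be the norm of $rQ\psi$. Put $\kappa_1^2=\kappa^2+g/2$ and $V_l=\kappa^2-2\zeta/r+l(l+1)/r^2$. Equations (5) and (6) give

$$p_l''=V_lp_l+\xi_l,\qquad\Big(\sum_l\|\xi_l\|^2\Big)^{1/2}\le\frac{CS}{r^2},\qquad q''\ge\kappa_1^2q-\frac{CS}{r^2}. \tag{23}$$

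Both $C$ and the radius beyond which (23) holds are independent of the level. Similarly $S''\ge(\kappa^2-C/r)S$, so the square-integrable function $S$ is eventually nonincreasing.

Take $r$ so large that $V_0\ge\kappa^2/4$. Let $y_l>0$ be the decaying solution of $y''=V_ly$, and put $m_l=-y_l'/y_l$. For fixed $l$, the Whittaker function $y_l$ is asymptotic to a multiple of $rw$. By Sturm comparison, $m_l\ge\kappa/2$ and $m_l$ increases with $l$. Also, $m_l(r)\le\kappa_1$ if $V_l\le\kappa_1^2$ on $[r,\infty)$. Integrating the derivatives of $y_lp_l'-y_l'p_l$ and $e^{-\kappa_1r}(q'+\kappa_1q)$ from $r$ to infinity gives

$$\Big(\sum_l\|p_l'+m_lp_l\|^2\Big)^{1/2}\le\frac{CS}{r^2},\qquad q'+\kappa_1q\le\frac{CS}{r^2}. \tag{24}$$

Given a large $r_0$, let $L$ be the largest integer with $L(L+1)\le gr_0^2/2$. Then $m_L\le\kappa_1$ for $r\ge r_0$. Put $X^2=\sum_{l\le L}\|p_l\|^2$ and $Y^2=S^2-X^2$. Almost everywhere on $r\ge r_0$,

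$$X'\ge-m_LX-\frac{CS}{r^2},\qquad Y'\le-\min(m_{L+1},\kappa_1)\,Y+\frac{CS}{r^2}. \tag{25}$$

We may assume $S>0$, since otherwise $S$ vanishes from some radius on. As $\min(m_{L+1},\kappa_1)\ge m_L$, we get

$$\Big(\frac XS\Big)'=\frac{X'Y^2-XYY'}{S^3}\ge-\frac{C_0}{r^2},$$

with $C_0$ independent of $r_0$.

Suppose that $X/S\ge2C_0/r_0$ at $r=r_0$ for some such $r_0$. Then $X/S\ge C_0/r_0$ for all larger $r$, and (25) gives $X'/X\ge-m_L-Cr_0/r^2$. Hence $X$, and so $S$, is bounded below by a positive multiple of $y_L$.

Otherwise, $X/S<2C_0/r_0$ at $r=r_0$ for every large $r_0$. On $[r_0,r_0+\sqrt{r_0}]$ we have $V_{L+1}=\kappa_1^2+o(1)$. This forces $m_{L+1}(r_0)\ge\kappa_1-o(1)$, because a value smaller by a fixed amount would be driven negative by the equation $m_l'=m_l^2-V_l$. Equation (24), evaluated at $r_0$, then gives $S'/S\le-\kappa_1+o(1)$. Together with (8), this proves a dichotomy.

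*Every eigenfunction with $E<\Sigma$ satisfies, for large $r$,*

$$\text{either}\quad C^{-1}w^2\le\bar\rho\le Cw^2\qquad\text{or}\quad\bar\rho\le e^{-2(\kappa_1-o(1))r}. \tag{26}$$

So the exponential rate $2\kappa$ already implies the sharp prefactor. For example, Goto [13] proved that $r^{-1}\ln\bar\rho\to-2\kappa$ for the ground states of three-electron atoms with large $Z$. Equation (26) supplies, for those states, the lower bound anticipated in that paper.

To limit the second alternative, consider normalized eigenfunctions that obey it and have $\kappa^2\le g/8$. We use a weighted virial estimate of the Froese-Herbst type [19]. Put $\tau=\sqrt g/2<\kappa_1$, and let $\chi$ rise smoothly from 0 to 1 on $[r_1,r_1+1]$. The function $\phi_l=\chi e^{\tau r}p_l$ satisfies

$$-\phi_l''+2\tau\phi_l'+(V_l-\tau^2)\phi_l=h_l,\qquad h_l=-e^{\tau r}(\chi\xi_l+2\chi'p_l'+\chi''p_l).$$

By (24) and (26), $\phi_l$ and $\phi_l'$ decay exponentially. Pairing the equation with $2r\phi_l'$ gives

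$$\int\Big[(1+4\tau r)\|\phi_l'\|^2+\Big(\tau^2-\kappa^2+\frac{l(l+1)}{r^2}\Big)\|\phi_l\|^2\Big]dr=2\operatorname{Re}\int\langle\phi_l',rh_l\rangle\,dr. \tag{27}$$

The Coulomb term has dropped out, and we conclude that $\frac g8\int\|\phi_l\|^2\le\int r^2\|h_l\|^2$.

Sum this over $l$. Next, test the last inequality of (23) against $\chi^2e^{2\tau r}q$, first with the weight capped, and use $\kappa_1^2-\tau^2\ge g/4$. Normalized eigenfunctions below $\Sigma$ are uniformly bounded in $H^1$, which controls the terms containing derivatives of $\chi$. The two estimates add up to

$$\int\chi^2e^{2\tau r}S^2\,dr\le\frac{C}{r_1^2}\int\chi^2e^{2\tau r}S^2\,dr+C(r_1),$$

with constants independent of the level. A large fixed $r_1$ thus bounds $\|e^{\tau|x_1|}\Psi\|$ uniformly, and antisymmetry does the same for every electron. By Rellich's theorem these eigenfunctions form a relatively compact set, which contains no infinite orthonormal family. Only finitely many levels have $\kappa^2>g/8$, so we obtain the following.

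*For all but finitely many of the infinitely many levels below $\Sigma$, every eigenfunction obeys the first alternative in (26).*

The spectroscopic prediction for a gas follows. Average (22) over the $k$ sublevels and over the orientations of the molecule at a given position, and let $\bar\rho$ include the average over the level. If at least one eigenfunction of the level obeys the first alternative and $\alpha\notin\mathbb Z$, then

$$\big\langle E_j(\alpha)-E_j(0)\big\rangle=\big[c(\alpha,\kappa a)-c(0,\kappa a)\big]\oint_\Gamma\bar\rho(|\gamma|)\,dl\;\big(1+O(\delta_R)\big). \tag{28}$$

By (15) and (26), this is positive and of exact order $W$. Any lower level has a larger $\kappa$, and hence an exponentially smaller shift. The mean frequency of absorption into such a level therefore moves to the blue, by an amount periodic in the flux.

This holds for every neutral molecule, HCl included. We have not identified the finitely many possible exceptions, so for a specified level, such as the first vibrational level of HCl, (28) requires that the density decay at the usual rate $2\kappa$. Equation (22) needs no such condition.

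For hydrogen with its proton clamped at the centre of a thin coil, the densities are explicit, and the leading shifts are

$$\Delta E_{1s}\simeq4b\,e^{-2b}|\sin\pi\alpha|,\qquad\Delta E_{2s}\simeq2\,\Delta E_{2p_{\pm1}}\simeq\tfrac18b^3e^{-b}|\sin\pi\alpha|. \tag{29}$$

The $2p_0$ level, whose nodal plane contains the coil, is unshifted at this order. The flux therefore splits the Lyman-$\alpha$ line according to polarization.

We close with orders of magnitude. At half a flux quantum and $b=20$ Bohr radii, about 1 nm, the leading term of this splitting is $10^{-6}$ Ry, or about 3 GHz. The figure is only indicative, since we have not evaluated the constant in the error, and the model omits image forces and relativistic and radiative corrections.

For a coil of any size lying outside the ball $r<R_0$, take $f$ in (16) to be a gauge factor times a cutoff on $R_0-1\le r\le R_0$. The left sides of (19) and (20) are then $O(R_0^2w(R_0)^2)$, and the same reduction gives

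$$|E_j(\alpha)-E|\le CR_0^{2\zeta/\kappa}e^{-2\kappa R_0}, \tag{30}$$

with $C$ independent of the coil and of the flux. At the centre of the coil proposed in [4], $a=2$ cm and $b=6$ cm give $R_0=4$ cm. For the low levels of HCl, $\kappa\approx0.97$, so $2\kappa R_0\approx1.5\times10^9$ and no current can make the shift observable. An experiment needs a coil that reaches the tail of the electron cloud, which points to nanometre-scale coils or highly excited states.

**References**

[1] Y. Aharonov and D. Bohm, Phys. Rev. **115**, 485 (1959).

[2] A. Tonomura et al., Phys. Rev. Lett. **56**, 792 (1986).

[3] R. A. Webb, S. Washburn, C. P. Umbach and R. B. Laibowitz, Phys. Rev. Lett. **54**, 2696 (1985).

[4] C. Laganá, arXiv:1403.6700 (2014).

[5] B. Helffer, Commun. Math. Phys. **119**, 315 (1988).

[6] R. Lavine and M. O'Carroll, J. Math. Phys. **18**, 1908 (1977).

[7] B. Helffer and A. Kachmar, arXiv:2407.16524 (2024).

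[8] P. Šťovíček, arXiv:1611.06942 (2016).

[9] L. Abatangelo, V. Felli, B. Noris and M. Nys, Anal. PDE **11**, no. 7 (2018).

[10] Y. Aharonov, S. Nussinov, S. Popescu and B. Reznik, arXiv:quant-ph/9508018 (1995).

[11] R. Ahlrichs, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and J. D. Morgan III, Phys. Rev. A **23**, 2106 (1981).

[12] S. Fournais, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and T. Østergaard Sørensen, arXiv:math-ph/0608022 (2006).

[13] Y. Goto, arXiv:2611.17969 (2026).

[14] D. De Bernardis et al., Phys. Rev. A **98**, 053819 (2018); A. Stokes and A. Nazir, arXiv:2005.06499 (2020).

[15] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Ch. XIII.

[16] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[17] S. N. M. Ruijsenaars, Ann. Phys. **146**, 1 (1983).

[18] B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984).

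[19] R. Froese and I. Herbst, Commun. Math. Phys. **87**, 429 (1982).
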